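# Thermodynamic phase transitions and stability in scalar field cosmology with an arbitrary potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase portraits of quintessence and phantom models with exponential potentials have suggested that a divergence of the Hayward-Kodama specific heats is unavoidable, and that phantom universes end in thermodynamic stability. We study both questions for any number of scalar fields with a general potential, in the presence of dust and radiation. If the potential has countably many de Sitter critical points, almost every orbit undergoes a phase transition unless it ends at a vacuum where all masses satisfy $m^2\ge 2H^2$. For phantom fields with dust, almost every orbit not ending at such a vacuum becomes permanently stable, provided $\nabla^2\ln V\ge-2/3$ at large field values. If this bound holds everywhere, no orbit has more than one transition. Explicit potentials show that the constants $2$ and $2/3$ are optimal, and that the phantom regime is necessary but not sufficient for stability. The qualification "almost every" cannot be removed, even for exponential potentials.

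## 1 Introduction

The area of a black hole horizon behaves as an entropy, and its surface gravity as a temperature [1, 2]. The same is true of the de Sitter horizon [3]. The Hayward-Kodama formalism [4, 5] extends these notions to the evolving apparent horizon of an FLRW universe [6]. One can then assign specific heats to the matter inside the horizon and regard their divergence as a phase transition, as Davies did for black holes [7].

Duary, Banerjee and Dasgupta [8] found such a divergence at the onset of acceleration in a universe with dust and a cosmological constant. Saha, Saha and Mahata [9] showed that $C_P/C_V=-q$, where $q$ is the deceleration parameter. Mukherjee, Sahota and Gavas [10] then mapped the specific heats onto the phase spaces of $\Lambda$CDM and of one quintessence or phantom field with an exponential potential. They concluded that the transition occurs for all initial conditions, and that only the phantom model reaches thermodynamic stability. They asked whether stability requires crossing the phantom divide, and whether stability in the phantom regime is model independent. More recently, Alam [11] reconstructed $C_V$ numerically for four fitted expansion histories and applied a different, Hessian-based, stability test.

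These studies treat one model at a time. For a general potential the phase space is no longer a plane, and a portrait cannot settle the question. The background dynamics has been studied in some generality. For a single field, kinetic domination in the past is generic under suitable hypotheses [12, 13], and phantom universes approach de Sitter attractors or run away [14, 15]. The specific heats, however, involve $\ddot H$, so they depend on how these limits are approached.

In this paper we consider $n$ fields with a $C^2$ potential, nonnegative for quintessence and positive for phantom fields. When the potential has at most countably many de Sitter critical points, we prove the following.

* Almost every orbit undergoes a phase transition, unless it ends at a de Sitter vacuum where all masses obey $m^2\ge2H^2$ (Results 3 and 4).
* For phantom fields with dust, the same alternative holds for permanent stability if $\nabla^2\ln V\ge-2/3$ outside a compact set. A global bound makes the transition unique (Result 5).
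* Both constants are optimal.

These results answer the two questions of [10]. They also qualify its inevitability claim, since both of its scalar field models with slope $\lambda=1$ contain an orbit on which the specific heats never diverge. The proofs use two classical ideas: the conservation of phase space volume [16], and invariant cones for perturbed linear systems [17].

Section 2 gives a model-independent stability criterion. Section 3 treats de Sitter critical points, quintessence and phantom models. Section 4 discusses the scope of the results.

*We set $c=8\pi G=1$. Dots are derivatives in cosmic time and primes are derivatives in $\tau=\ln a$. The symbols $\nabla$ and $\nabla^2$ denote the gradient and the Hessian matrix in field space.*

## 2 Hayward-Kodama temperature and thermodynamics of the FLRW universe

For a flat FLRW universe with $H>0$, define
$$
\epsilon=-\frac{H'}{H}=1+q,\qquad \Theta=2H+H'=(2-\epsilon)H,\qquad \sigma=\epsilon'+2\epsilon-\epsilon^2 .
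$$
The Hayward-Kodama temperature is $T=|\Theta|/4\pi$. Differentiation gives
$$
\Theta'=-H\sigma,\qquad (a^2H)'=a^2\Theta,\qquad (a^2H')'=a^2\Theta'. \tag{1}
$$
We adopt the specific heats of [8, 10]:
$$
C_V=\frac{32\pi^2\operatorname{sgn}(\Theta)\,\dot H}{2H^2\dot H+H\ddot H-\dot H^2}
=\frac{32\pi^2\operatorname{sgn}(\Theta)\,\epsilon}{H^2\sigma},\qquad C_P=(1-\epsilon)\,C_V. \tag{2}
$$
In the models of [10], $\sigma$ is the function denoted there by the same symbol.

*Phase transitions:* We call an instant with $\sigma=0$, $\epsilon\neq0$ and $\Theta>0$ a phase transition. At such an instant $C_V$ diverges and, as noted in [10], the temperature is stationary. The condition $\Theta>0$ keeps the transition away from the pathological locus $T=0$.

*Thermodynamic stability:* Following [10], a state is stable if $C_P>C_V>0$. Since $C_P-C_V=-\epsilon C_V$, this means $\epsilon<0$ and $C_V>0$. When $\epsilon<0$ we have $\Theta>0$, so stability is equivalent to $\epsilon<0$ and $\sigma<0$.

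Suppose now that $H'(\tau_1)\le0<H'(\tau_2)$ with $\tau_1<\tau_2$. Let $\tau_0$ be the last zero of $H'$ before $\tau_2$. Then
$$\Theta(\tau_2)>2H(\tau_2)>2H(\tau_0)=\Theta(\tau_0),$$
so $\Theta'>0$ at some point of $(\tau_0,\tau_2)$, where also $H'>0$. This proves:

**Result 1.** *For any matter content, the universe is stable exactly when $\dot H>0$ and $\dot T>0$. Stability therefore requires $w_{\rm eff}<-1$. Conversely, every passage from $w_{\rm eff}\ge-1$ to $w_{\rm eff}<-1$ contains a stable interval.*

## 3 Thermodynamical aspects on the phase space of a general potential

Let $\phi\in\mathbb R^n$ and $V\in C^2(\mathbb R^n)$. Quintessence has kinetic sign $s=1$ and $V\ge0$. Phantom fields have $s=-1$ and $V>0$. We include dust with $\rho_M=\rho_0a^{-3}>0$ and radiation with $\rho_R\propto a^{-4}$, $\rho_R\ge0$.

Write $u=\dot\phi$, $K=|u|^2$ and $\rho_\phi=sK/2+V$. The equations of motion are
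$$
\phi'=\frac uH,\qquad u'=-3u-\frac{s\nabla V}{H},\qquad 3H^2=\rho_\phi+\rho_M+\rho_R. \tag{3}
$$
They imply
$$
\rho_\phi'=-3sK,\qquad -2HH'=sK+\rho_M+\tfrac43\rho_R. \tag{4}
$$
Differentiating the second relation gives
$$
\sigma=\epsilon^2+\frac{s(K'+2K)-\rho_M-\frac83\rho_R}{2H^2}. \tag{5}
$$

An *orbit* is a maximal solution of (3) with $H>0$, defined on an interval $(\tau_-,\tau_+)$. Late times means $\tau\to\tau_+$. An orbit is *permanently stable* if it is stable at all sufficiently late times.

We fix the constants $a^3\rho_M$ and $a^4\rho_R$. A set of orbits is *null* if, at each $\tau$, its values $(\phi,u)$ have zero Lebesgue measure. The flow is $C^1$, so it preserves null sets. "Almost every" refers to this notion.

When $\rho_R=0$ we also use the dimensionless variables
$$
X=|\phi'|^2,\qquad W=\frac V{H^2},\qquad \omega=\frac{\rho_M}{2H^2},\qquad F=-\frac{\nabla V\cdot\phi'}{H^2}.
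$$
They satisfy
$$
\epsilon=\tfrac12 sX+\omega=3-W-\omega,\qquad \sigma=\epsilon^2+F-2sX-\omega, \tag{6}
$$
$$
\phi''=-(3-\epsilon)\phi'-\frac{s\nabla V}{H^2},\qquad W'=2\epsilon W-F,\qquad \omega'=(2\epsilon-3)\omega. \tag{7}
$$

### 3.1 de Sitter critical points

A *de Sitter point* is a point $\phi_*$ with $\nabla V=0$ and $V=3H_*^2>0$. Its mass matrix in Hubble units is
$$\mathcal M=s\,\nabla^2V(\phi_*)/H_*^2 .$$
We call the point *light*, *marginal* or *heavy* when the smallest eigenvalue of $\mathcal M$ is less than, equal to, or greater than $2$. Points with a massless or tachyonic direction are thus light. An orbit *ends* at $\phi_*$ if $\tau_+=\infty$ and $(\phi,u)\to(\phi_*,0)$.

The following behaviour will turn out to be the main obstruction to a phase transition:
$$
\tau_+=\infty,\qquad H\to H_\infty\in(0,\infty),\qquad K=O(a^{-2}). \tag{8}
$$
An orbit obeying (8) ends at a de Sitter point. Indeed, $\phi'=O(a^{-1})$, so $\phi$ has a limit $\phi_*$ with $V(\phi_*)=3H_\infty^2$. Then $u'\to-s\nabla V(\phi_*)/H_\infty$, and this limit vanishes because $u$ is bounded. We now show that (8) is exceptional at a light point.

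*An invariant cone:* The linearization of (3) at $\phi_*$ is
$$
A=\begin{pmatrix}0&I\\-\mathcal M&-3I\end{pmatrix}.
$$
Its eigenvalues solve $\nu^2+3\nu+\mu=0$, where $\mu$ runs over the eigenvalues of $\mathcal M$. There is a root with $\operatorname{Re}\nu>-1$ exactly when $\mu<2$.

At a light point, these roots span the nonzero space $E_+=\{(x,Dx)\}$. Here $x$ ranges over the span of the eigenvectors with $\mu<2$, on which $D=-\frac32+(\frac94-\mathcal M)^{1/2}$ is symmetric. On the complementary invariant space $E_-$ we have $\operatorname{Re}\nu\le-1$.

Choose $0<\delta<1/6$ with $D\ge-1+6\delta$. Choose inner products such that $\langle y,Ay\rangle\ge(-1+6\delta)|y|^2$ on $E_+$ and $\langle y,Ay\rangle\le(-1+\delta)|y|^2$ on $E_-$. Put $\|y\|=\max(|y_+|,|y_-|)$.

Let $y'=(A+B(\tau))y$ on a half-line where $\beta=\|B\|\le\delta$. Then
$$
|y_+|'\ge(-1+6\delta)|y_+|-\beta\|y\|,\qquad |y_-|'\le(-1+\delta)|y_-|+\beta\|y\|.
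$$
In the cone $|y_+|>|y_-|$, the ratio $\varrho=|y_-|/|y_+|$ obeys $\varrho'\le-5\delta\varrho+2\beta$. Hence the cone is forward invariant, and there are two cases.

* The solution enters the cone. Then $\|y\|\ge c\,a^{-1+5\delta}$ at late times, with $c>0$. Moreover $\varrho\to0$ if $\beta\to0$.
* The solution never enters the cone. Then $y=O(a^{-1+2\delta})$.

*Light points:* Differentiating the field equation gives
$$
u''+(3-\epsilon)u'+\Big(\frac{s\nabla^2V}{H^2}-3\epsilon\Big)u=0 .
$$
On an orbit ending at $\phi_*$, the vector $y=(u,u')$ therefore solves a system of the above form with $\beta\to0$. Call the orbit *slow* in the first case and *fast* in the second.

On a slow orbit, $y$ aligns with $E_+$. Hence $a^2K\to\infty$, and eventually $K'/K=2u\cdot u'/|u|^2\ge-2+\delta$. The quantities $\rho_M$, $\rho_R$ and $\epsilon^2$ are all $o(K)$. Equations (4) and (5) then give $s\epsilon>0$ and $s\sigma>0$ at late times.

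On a fast orbit, integration gives $z=(\phi-\phi_*,u/H_*)=O(a^{-1+2\delta})$. Write (3) as $z'=f(\tau,z)$. There is a ball about $z=0$ on which $\|D_zf-A\|\le\delta$ for all large $\tau$. For a large integer $j$, let $Z_j$ consist of the values $z(j)$ of the fast orbits that stay in this ball for $\tau\ge j$.

The difference of two such orbits solves a linear system with $\beta\le\delta$. It is $O(a^{-1+2\delta})$, so it cannot lie in the cone at $\tau=j$. Thus $Z_j$ is contained in a Lipschitz graph over $E_-$ and has measure zero. Taking the union over $j$ shows that the fast orbits form a null set.

*Heavy points:* Here all eigenvalues have $\operatorname{Re}\nu<-1$. Since $f(\tau,0)=0$ and $D_zf\to A$, the usual linearized stability estimate applies. At large $\tau$ a whole neighbourhood of $z=0$ is attracted, with $z=o(a^{-1})$. We have shown:

**Result 2.** *Apart from a null set, the orbits ending at a given light point have $a^2K\to\infty$, with $s\epsilon>0$ and $s\sigma>0$ at late times. The orbits ending at a heavy point form a nonempty open set, and all have $a^2K\to0$.*

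*Marginal points:* The examples below need one expansion. Let $n=1$ and $\rho_R=0$, and let $V$ be even and analytic with a marginal point at $\phi=0$. Set $\xi=1/a$ and $\phi=\xi\psi$. The field equation becomes
$$
\xi^3\psi_{\xi\xi}=\epsilon\phi'+2\phi-\frac{sV_\phi}{H^2},\qquad
\phi'=-\xi(\psi+\xi\psi_\xi),\qquad H^2=\frac{V+\rho_0\xi^3}{3-s\phi'^2/2}.
$$
We have $\epsilon=O(\xi^2)$, $H^2=H_*^2+O(\xi^2)$ and $sV_\phi=2H_*^2\phi+O(\phi^3)$. The right side of the first equation is therefore $\xi^3$ times an analytic function of $(\xi,\psi,\psi_\xi,\rho_0)$, and the equation is regular at $\xi=0$.

For any $c_1,c_2$ there is thus a solution $\phi=c_1\xi+c_2\xi^2+\dots$, analytic in $(\xi,c_1,c_2,\rho_0)$. Open sets of $(c_1,c_2)$ give open sets of orbits. Since $K=H_*^2(c_1^2\xi^2+4c_1c_2\xi^3)+O(\xi^4)$, Eq. (5) yields
$$
\sigma=-\Big(2s\,c_1c_2+\frac{\rho_0}{2H_*^2}\Big)\xi^3+O(\xi^4). \tag{9}
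$$

### 3.2 Quintessence models

For $s=1$ and $V\ge0$ we have $0<\epsilon\le3$ and $|\phi'|^2\le2\epsilon$. Every orbit is therefore defined for all real $\tau$.

*The past:* The divergence of the vector field (3) in the variables $(\phi,u)$ is
$$
-\frac{u\cdot\nabla V}{6H^3}-3n+\frac{u\cdot\nabla V}{6H^3}=-3n .
$$
So the flow from $0$ to $\tau$ multiplies volumes by $a^{-3n}$.

Let $Y_j$ be the closed set of data at $\tau=0$ with $|\phi|\le j$ and $H\le j$ whose orbits have $\epsilon\le2$ for all $\tau\le0$. On these orbits $|\phi'|\le2$ and $H\le ja^{-2}$ in the past. Hence $|\phi|\le j+2|\tau|$ and $|u|\le2ja^{-2}$, which gives
$$
a^{-3n}\operatorname{vol}Y_j\le C_j\,(j+2|\tau|)^n\,a^{-2n}.
$$
Letting $a\to0$ shows that $\operatorname{vol}Y_j=0$. Almost every orbit thus has $\epsilon>2$, that is $\Theta<0$, at some time. This is weaker than the kinetic domination established in [12, 13], but it holds for every $V\ge0$ and every $n$.

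*The future:* The inequality $\epsilon\ge2$ cannot persist, because $\Omega_M=\rho_M/3H^2$ obeys $\Omega_M'=(2\epsilon-3)\Omega_M$ and $0<\Omega_M\le1$. Almost every orbit therefore has a maximal interval $(\tau_1,\tau_2)$ on which $\Theta>0$, with $\tau_1$ finite and $\Theta(\tau_1)=0$.

Suppose that this interval contains no phase transition. Then $\Theta'$ has no zero there, so it is positive, and $\tau_2=\infty$. The decreasing function $H$ exceeds $\Theta/2$ and hence has a positive limit. By (1), the negative function $a^2H'$ increases, so it is bounded at late times. Equation (4) gives $K\le2H|H'|=O(a^{-2})$, which is (8). Combining this with Result 2 gives:

**Result 3.** *For any quintessence potential $V\ge0$, almost every orbit undergoes a phase transition or obeys (8). If the de Sitter points are countable, almost every orbit undergoes a phase transition or ends at a marginal or heavy point.*

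In particular, almost every orbit has a transition whenever $V$ has no de Sitter point. The next two examples show that neither exception in Result 3 can be dropped.

#### 3.2.1 Exponential potential: an orbit without a transition

Take $V=V_0e^{-\lambda\phi}$ with $3/4\le\lambda\le\sqrt3$, and $\rho_R=0$. Then $\epsilon=\frac32+\frac14\phi'^2-\frac12W$. The matter point $\phi'=W=0$ is a saddle with unstable direction $\phi'=2\lambda W/9$. We follow the thawing orbit, which leaves this saddle into $W>0$.

On this orbit $\phi'>0$ always, since $\phi''>0$ whenever $\phi'=0$. Put $\ell=\lambda\phi'$ and $r=\lambda W/\phi'$, so that $(\ell,r)\to(0,9/2)$ in the past. Equations (6) and (7) give
$$
\ell'=\ell(r-3+\epsilon),\qquad r'=r(3+\epsilon-r-\ell),\qquad
\epsilon=\frac32-\frac{\ell(2r-\ell)}{4\lambda^2},
$$
$$
\sigma=\epsilon(\epsilon-1)+J,\qquad J=\frac{\ell^2}{\lambda^2}\Big(r-\frac32\Big)=\lambda^2W^2\,\frac{r-3/2}{r^2}.
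$$
Positivity of $\rho_M$ reads $\ell(2r+\ell)<6\lambda^2$. On the line $2r+\ell=6$ we therefore have $\ell<\lambda^2\le3$, and
$$(2r+\ell)'=3(3-\ell)(1-\ell/\lambda^2)>0 .$$
Hence $2r+\ell>6$ along the whole orbit. It follows that $\ell<3$, $r>3/2$, $J>0$ and $\epsilon<3/2$.

Also $r'<r(9/2-r)$. A value $r\ge9/2$ would make $r$ increase towards the past, contrary to its limit $9/2$. So $r<9/2$.

If $\epsilon\ge1$, then $\sigma\ge J>0$. If $\epsilon<1$, there are two cases.

* For $9/4\le r<9/2$ we have $(r-3/2)/r^2\ge4/27$, so $J\ge W^2/12$. Since $W>3-2\epsilon>0$,
$$\sigma>\epsilon^2-\epsilon+\tfrac1{12}(3-2\epsilon)^2=\tfrac43\big(\epsilon-\tfrac34\big)^2\ge0 .$$
* For $r<9/4$ we have $\ell>3/2$. The condition $\epsilon<1$ means $\ell(2r-\ell)>2\lambda^2$. Together with $2r+\ell>6$ this gives
$$J>\frac{\ell(2r-3)}{2r-\ell}>\frac\ell2>\frac34>\epsilon(1-\epsilon).$$

Thus *$\sigma>0$ along the entire thawing orbit, and no phase transition occurs*. The range of $\lambda$ includes the value $\lambda=1$ studied in [10].

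#### 3.2.2 $V=V_0\cosh^4(\phi/\sqrt6)$: failure at the threshold

The only critical point of this potential is marginal. Set $\rho_R=0$. Without dust there is the exact solution
$$
\sinh(\phi/\sqrt6)=\xi,\qquad H=H_*(1+\xi^2)^{3/2},\qquad \epsilon=\frac{3\xi^2}{1+\xi^2},\qquad \sigma=-\frac{\epsilon^2}{3}.
$$
It has $(c_1,c_2,\rho_0)=(\sqrt6,0,0)$ and $\sigma/\xi^3=-3\xi+O(\xi^3)$.

Take nearby parameters with $c_2>0$ and $\rho_0>0$. The smallness of $\rho_0$ is only a normalization of $a$. By analyticity, $\sigma/\xi^3$ still decreases in $\xi$ on a fixed interval $[0,\xi_1]$. By (9) it is negative at $\xi=0$, so $\sigma<0$ on $(0,\xi_1]$. Continuous dependence gives $\sigma<0$ on $[\xi_1,2]$. It also gives $\epsilon>2$ at $\xi=2$, where the exact solution has $\epsilon=12/5$.

For earlier times, note that $|V_\phi/V|\le4/\sqrt6$ implies $|F|\le4W$. By (7), both $W$ and $\omega$ increase wherever $\epsilon>2$, so $\epsilon'<0$ there. Hence $\epsilon>2$ at all earlier times, and $\sigma=\epsilon'+\epsilon(2-\epsilon)<0$.

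Thus *an open set of orbits with dust has no phase transition*. The bound $m^2<2H^2$ defining light points cannot be relaxed even to $m^2\le2H^2$.

### 3.3 Phantom models

For $s=-1$ and $V>0$, Eqs. (3) and (4) give
$$
\Theta=\frac{K+4V+\rho_M}{6H}>0. \tag{10}
$$
By (1), $a^2H$ increases. Orbits may now begin or end at finite $\tau$, so we first establish three facts about their global behaviour.

*(a) If $H$ stays between two positive constants as $\tau$ approaches a finite value, the orbit extends beyond that value.* In this situation $\rho_\phi$ is bounded, so $\int K\,d\tau$ is finite by (4). The Cauchy-Schwarz inequality bounds $\phi$, and hence $K=2(V-\rho_\phi)$. The solution stays in a compact subset of the domain of (3).

*(b) If $H$ is bounded above at late times, then $\tau_+=\infty$, $\int^\infty K\,d\tau<\infty$ and $H\to H_\infty>0$.* The first claim follows from (a), since $a^2H$ increases. The nondecreasing function $\rho_\phi$ then has a finite limit $3H_\infty^2\ge0$, which gives the second.

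Suppose that $H_\infty=0$. Then $\rho_\phi\le0$ and $\rho_\phi'=6(V-\rho_\phi)\ge6|\rho_\phi|$, so $\rho_\phi=O(a^{-6})$. It follows that $H^2\ge ca^{-3}$ for some $c>0$, and that $\int_\tau^{\tau+1}K=O(a^{-6})$. Hence $\int_\tau^{\tau+1}|\phi'|=O(a^{-3/2})$, and $\phi$ converges. But then $K\ge2V$ has a positive lower bound, contradicting its integrability.

*(c) If the de Sitter points are countable, every orbit either has $|\phi|\to\infty$ at late times or ends at one of them.* Suppose that $\phi(\tau_j)\to\phi_*$ with $\tau_j\to\tau_+$. Since $\rho_\phi\le V$ is nondecreasing, it is bounded above, and (b) applies.

On the intervals $[\tau_j,\tau_j+1]$ we then have $u\to0$ in $L^2$ and $\phi\to\phi_*$ uniformly. Integrating $u'+3u=\nabla V/H$ against a bump function gives $\nabla V(\phi_*)=0$. So every limit point of $\phi$ is critical.

If $\phi$ did not converge, it would cross every small sphere about $\phi_*$ at arbitrarily late times. Each sphere would contain a critical point, contradicting countability. Therefore $\phi\to\phi_*$, and $u'+3u\to0$ gives $u\to0$.

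*The past:* Every orbit has $\sigma>0$ somewhere. Otherwise $\Theta$ is nondecreasing, and so bounded on $(\tau_-,\tau_0]$ for any $\tau_0$. Equation (10) then gives $H\ge ca^{-3}$ there, while the monotonicity of $a^2H$ gives $H\le Ca^{-2}$. These bounds force $\tau_-$ to be finite and keep $H$ between positive constants, contradicting (a).

*The future:* Suppose that an orbit is never stable after some time. By Result 1, either $H'\le0$ at all late times, or $H'>0$ and $\Theta'\le0$ at all late times. In the second case $a^2H'$ is nonincreasing by (1).

In both cases $H'\le Ca^{-2}$, so $H$ is bounded above and (b) applies. Then
$$K=2HH'+\rho_M+\tfrac43\rho_R=O(a^{-2}),$$
and the orbit obeys (8).

Every orbit that does not obey (8) is therefore stable at arbitrarily late times. On such an orbit $\sigma$ takes both signs, and so has a zero. This zero is a phase transition unless $\epsilon=0$ there.

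If $\epsilon=\sigma=0$, then $\epsilon'=0$. The orbit is then tangent to the smooth hypersurface $K=\rho_M+\frac43\rho_R$ in $(\tau,\phi,u)$-space. Following orbits from this hypersurface to a fixed $\tau$ defines a $C^1$ map between $2n$-dimensional manifolds, whose critical points are the tangencies. By Sard's theorem the tangent orbits form a null set. With Result 2, we obtain:

**Result 4.** *For any phantom potential $V>0$, every orbit that does not obey (8) is stable at arbitrarily late times. If the de Sitter points are countable, almost every orbit either ends at a marginal or heavy point, or undergoes a phase transition and is stable at arbitrarily late times.*

*Uniqueness of the transition:* From now on let $\rho_R=0$. Put
$$e=-\epsilon,\qquad g=\nabla V/H^2,\qquad L=\phi'\cdot(\nabla^2\ln V)\phi' .$$
Equation (7) gives
$$
X'=-2F+(2\epsilon-6)X,\qquad F'=(3\epsilon-3)F-|g|^2-\frac{F^2}{W}-WL .
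$$
At a zero of $\sigma$ we have $\epsilon'=\epsilon^2-2\epsilon$, and (6) becomes
$$
\omega=\tfrac12X-e,\qquad W=3+2e-\tfrac12X,\qquad F=-\big(e+e^2+\tfrac32X\big).
$$
We differentiate $\sigma=\epsilon^2+F+2X-\omega$ and use $|g-2\phi'|^2=|g|^2+4F+4X$. At the zero this gives
$$
-\sigma'=|g-2\phi'|^2+W\big(L+\tfrac23X\big)+G,\qquad
G=\frac{F^2}{W}-e^3-\frac{17}6eX+\frac{X^2}3. \tag{11}
$$

We claim that $G>0$. If $e\le0$, all four terms of $G$ are nonnegative, and $e$ and $X$ cannot both vanish because $\omega>0$. If $e>0$, then $\omega>0$ gives $X>2e$ and $W<3+e$. Therefore
$$
(3+e)\,G\ge e^2+X\Big(\frac{13}4X-\frac{11}2e\Big)+e\Big(\frac{X^2}3+\frac{eX}6-e^2\Big)>0 .
$$
Consequently, $\sigma=0$ implies $\sigma'<0$ at every point where
$$
\nabla^2\ln V\ge-\tfrac23\,I. \tag{12}
$$

While an orbit remains where (12) holds, $\sigma$ has at most one zero and cannot return from negative values. If such an orbit is stable at one instant, it keeps $\sigma<0$. Then $a^2H'$ increases by (1), so it also keeps $H'>0$ and remains stable.

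*Permanent stability:* Suppose that the de Sitter points are countable and that (12) holds outside a compact set. We go through the cases in (c).

* If $|\phi|\to\infty$, Result 4 gives a stable instant after the orbit has left the compact set for good. The orbit is then permanently stable.
* The orbits ending at light points are permanently stable by Result 2, apart from a null set.
* A permanently stable orbit has $a^2H'$ positive and increasing. If it ends at a de Sitter point, $a^2K>2Ha^2H'$ is bounded away from zero. By Result 2, that point is not heavy.

This proves:

**Result 5.** *Consider phantom fields with dust. Let $V>0$ have countably many critical points and obey (12) outside a compact set.*

1. *Almost every orbit is permanently stable or ends at a marginal or heavy point. If $V$ has no critical point, every orbit is permanently stable.*
2. *If there is no marginal point, then almost every orbit is permanently stable if and only if there is no heavy point.*
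3. *If (12) holds everywhere, no orbit has more than one phase transition, and stability is never lost once attained. If there is also no marginal point, almost every orbit has exactly one transition.*

The last statement uses the fact that a global bound (12) excludes heavy points.

For example, $V=V_0(1+|\phi|^2)^\alpha$ with $\alpha\ne0$ obeys (12) at large $|\phi|$. Its only critical point has $\mathcal M=-6\alpha I$. Permanent stability therefore holds for almost every orbit when $\alpha>-1/3$, and fails on an open set when $\alpha<-1/3$.

#### 3.3.1 Exponential potential: a single transition

For $V=V_0e^{-\lambda\phi}$ with any $\lambda>0$, every orbit has exactly one zero of $\sigma$ and is permanently stable.

On the curve $\epsilon=0$ we have $\sigma=\lambda\phi'(3-X/2)+3X/2$. This vanishes at exactly one value $\phi'\in(-\sqrt6,0)$. On the orbit through that point, $\sigma$ has a simple zero while $\epsilon=\epsilon'=0$. By (2), the specific heats remain finite. Thus *every orbit but one has exactly one phase transition*, up to rescaling of $a$.

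#### 3.3.2 $V=V_0e^{-\phi^2/3}$: failure at the threshold

This potential saturates (12), and its maximum is marginal. Take the open set of orbits with $4H_*^2c_1c_2>\rho_0$. By (9), they have $\sigma>0$ at late times. By (11), they then have $\sigma>0$ at all times.

Since $K\sim H_*^2c_1^2a^{-2}$ dominates the dust, $H'>0$ at late times. These orbits are never stable, so Result 1 forces $H'>0$ at all times.

Thus *an open set of universes has $w_{\rm eff}<-1$ throughout its expansion, yet is never stable and has no phase transition*. The mass threshold is optimal for phantom fields as well.

#### 3.3.3 Modulated exponential potential: infinitely many transitions

It remains to show that the constant in (12) is also optimal at large field values. Fix $\kappa>2/3$, and choose $\eta>0$ with $\gamma=3(\kappa-\eta^2)>2$. Choose $r_0\in(1,2)$ such that $Q(r)=r^2-3r+\gamma$ is positive for $r\ge r_0$, and set
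$$\Delta=\int_{r_0}^\infty \frac{dr}{Q(r)}<\infty .$$

Let $p=(\ln V)_\phi$ be smooth, positive and periodic, with $p_\phi\ge-\kappa$. Let each period contain a ramp of slope $-\kappa$ on which $p$ falls from $\eta$ to $\eta\exp(-4\kappa\Delta)$. This potential has no critical point.

Suppose that an orbit is permanently stable. Then $a^2H'$ has a positive lower bound at late times, so
$$\frac{\omega}{e}=\frac{\rho_M}{2HH'}\le \frac{C}{aH}\to0 .$$
Here $aH\to\infty$, because either $H\to\infty$ or (b) applies. Eventually, therefore, $3<W<3+e$ and $X<3e$.

The condition $\sigma<0$ reads
$$p\phi'W>e^2+2X-\omega>e(e+4).$$
It gives $p\phi'>e>X/3$, and hence $0<\phi'<3p$. It also shows that $r=pW/\phi'$ exceeds $2-\omega/X$, so $r>r_0$ at late times. By (c), the field crosses infinitely many ramps.

On a late ramp, (7) gives
$$
r'=W(p^2+p_\phi)+(3-e)r-r^2\le-Q(r).
$$
The crossing therefore takes at most $\Delta$ e-folds. But $(\ln p)'=-\kappa\phi'/p>-3\kappa$, so it takes at least $4\Delta/3$ e-folds. This contradiction shows that no orbit is permanently stable.

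By Result 4, every orbit is nevertheless stable at arbitrarily late times. Since $a^2H'$ increases during a stable interval, each loss of stability occurs at $\sigma=0$ with $\epsilon<0$. Hence *every orbit of this model gains and loses stability infinitely often, and has infinitely many phase transitions*.

## 4 Summary and discussion

The phase transition found in [10] for exponential potentials occurs far more generally. For any number of fields and any admissible potential with countably many de Sitter points, only a null set of orbits can avoid it without ending at a vacuum where all masses satisfy $m^2\ge2H^2$.

This threshold is the conformal mass, and it has a simple origin. By (1), the sign of $\dot T$ near de Sitter space depends on whether $H'$ decays more slowly or more quickly than $a^{-2}$. The kinetic energy of a field with $m^2=2H^2$ generically decays at exactly that rate.

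The two questions of [10] have definite answers. The phantom regime is necessary for thermodynamic stability, and entering it always produces a stable interval. Lasting stability depends on the model. It is generic under the conditions of Result 5, but a phantom universe can also be unstable at all times, or alternate between stability and instability without end.

Several limits should be kept in mind. We have assumed flat spatial sections and a flat field space, and Result 5 omits radiation. We have not classified all orbits ending at marginal points, and an orbit ending at a heavy point may still have had a transition earlier. Finally, the results concern the specific heats (2) and the criterion $C_P>C_V>0$. Their physical interpretation carries the caveats about thermal equilibrium and the choice of ensemble discussed in [10].
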